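\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Problem}{Problem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\clI}{\mathcal{I}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
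\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Smoothing stable maps by lifting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee and Swaminathan proved that a stable map with model ghosts becomes smoothable
once its target is suitably embedded in a projective space. We give a short proof. The
domain is smoothed by plumbing, the coordinates of the map are lifted near each ghost by
a substitution in Laurent series, and these lifts are made global using only the
cohomology of coherent sheaves on curves. No singularity other than a node is deformed.
The method also recovers their local criterion for eventual smoothability, and works in
every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, $X$ is a
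projective variety over $k$, and $f:\sC\to X$ is a non-constant stable map without marked
points. We are concerned with the following problem from \cite{RS1}.

\begin{Problem}
Decide whether $f$ can be deformed to a map from a non-singular curve, if $X$ may first
be replaced by a projective space containing it.
\end{Problem}

The main theorem of \cite{RS1} gives a positive answer for a large class of stable maps
of arbitrary genus. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Main results}

We use the terminology of \cite{RS1}.

\begin{Definition}[Eventual smoothability]
The map $f$ is \emph{eventually smoothable} if, for some embedding
$\iota:X\hookrightarrow\bP^N$, the map $\iota\circ f$ is in the closure of the locus of
maps with non-singular domain in the moduli stack of stable maps to $\bP^N$.
\end{Definition}

\begin{Definition}[Ghost]
Let $G$ be the union of the irreducible components of $\sC$ contracted by $f$, and $\sE$
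the union of the others. A \emph{ghost} is a connected component of $G$.
\end{Definition}

A \emph{smoothing} of $\sC$ is a flat projective $k[[t]]$-scheme $\sX$ with closed fibre
$\sC$ and smooth generic fibre. We regard $\clO_n:=\clO_\sX/(t^n)$ as a sheaf on $\sC$. If
$C$ is a ghost, each element of $f^*\clO_{X,f(C)}$ is a regular function on some open
neighborhood of $C$ in $\sC$.

\begin{Definition}[Liftability]\label{def:liftable}
The map $f$ is \emph{liftable at the ghost $C$} in the smoothing $\sX$ if, for every
$h\in f^*\clO_{X,f(C)}$ and every $n\ge1$, there is an open neighborhood of $C$ in $\sC$
on which $h$ is the reduction of a section of $\clO_n$.
\end{Definition}

The neighborhood may depend on $h$ and $n$, and the lifts need not be compatible with one
another.

\begin{theoremalph}[see Theorem \ref{thm:criterion}, Lifting criterion]\label{thm:A}
If $\sC$ has a smoothing in which $f$ is liftable at every ghost, then $f$ is eventually
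smoothable.
\end{theoremalph}

From this we deduce the main theorem of Rezaee and Swaminathan
\cite[Theorem B]{RS1}. Their notion of model ghost is recalled in Definition
\ref{def:model}.

\begin{theoremalph}[see Theorem \ref{thm:model}]\label{thm:B}
If $f$ has model ghosts, then $f$ is eventually smoothable.
\end{theoremalph}

In \cite{RS1} the characteristic is $0$, and the points where a ghost meets $\sE$ must
lie on distinct components of $\sE$. Our proof uses neither assumption. The other main
result of that paper, \cite[Theorem A]{RS1}, is not needed for Theorem \ref{thm:B}, but it
too follows from the lifting criterion.

\begin{corollaryalph}[see Appendix \ref{app}]\label{cor:C}
If $f$ is locally formally smoothable, then $f$ is eventually smoothable.
\end{corollaryalph}

\subsection{Strategy of the proof}

Suppose that a ghost $C$ meets $\sE$ in a single point $p$, with coordinates $z$ on $C$
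and $w$ on $\sE$. Smooth the node by $zw=t$, and deform $\sC$ trivially away from its
nodes. If $F=z^{-m}+cz^{-m+1}+\cdots$ is a regular function on $C\setminus\{p\}$, then
\[
t^mF=w^m+c\,t\,w^{m-1}+\cdots .
\]
Thus $t^mF$ lifts the function $w^m$. The model ghost condition says that the coordinates
of $f$ are, to any order in $w$, linear combinations of monomials $w^m$ that arise in this
way. Hence $f$ is liftable at $C$.

To prove Theorem \ref{thm:A}, we remove a hyperplane section $D$ from $\sC$. What remains
of $\sE$ is affine, so lifts near the ghosts yield lifts on all of $\sC\setminus D$. The
obstruction to lifting a function over $k[[t]]$ is then divisible by every power of $t$.
It lies in a finitely generated module, so it vanishes. The same finiteness bounds the
poles of the lifts, and we obtain an extension of $f$ after a Veronese embedding.

\subsection{Relations to previous work}

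The only earlier proof of Theorem \ref{thm:B} known to us is that of \cite{RS1}. It
collapses the ghosts to obtain a singular curve $\sS$, embeds $\sS$ in
$\bP^N\times\bP^N$, deforms it by the local-to-global principle
\cite[Theorem 29.7]{Har10}, and glues the ghosts back into the deformation. The local
input is the construction of surfaces in which a ghost is contracted, and the
identification of their central fibres \cite[\S4.1, Appendices A and B]{RS1}. The present
proof needs no contraction of a surface, no deformation of $\sS$ and no embedded
deformation theory. We take only definitions from \cite{RS1}. Our deepest inputs are
Grothendieck's algebraization theorem for curves and the finiteness of coherent
cohomology. One thing is lost: the degree of our Veronese embedding comes from a
noetherian argument, whereas the proof in \cite{RS1} controls it by very ampleness and
vanishing of $H^1$ on $\sS$.

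Several ingredients are borrowed. The functions $t^mF$ are those defining the model
families of \cite[\S1.2]{RS1}, which go back to Pinkham \cite{Pin74,Pin77}. Expansion in
powers of $t$ along a ghost is used in \cite{RS2} to obstruct smoothings. Plumbing is
classical, and Proposition \ref{prop:plumbing} is a simple case of formal patching, as in
\cite{HS}. The stabilization argument in Lemma \ref{lem:stabilize} is the one familiar
from the Nakai--Moishezon criterion \cite[Theorem V.1.10]{Har77}. In genus one, the link
between smoothability and factorization through a singular curve is developed in
\cite{Vak,Vis,RSW}. Closest in spirit to Definition \ref{def:liftable} is the work of Neff
\cite{Neff}, who characterizes the functions on a genus one Gorenstein contraction as those
which lift to all orders, and points out the relevance of this to smoothing maps.

\subsection*{Structure of the paper}

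Section \ref{sec:review} lists standard facts and describes plumbing. Theorem \ref{thm:A}
is proved in section \ref{sec:criterion}, Theorem \ref{thm:B} in section \ref{sec:model},
and Corollary \ref{cor:C} in Appendix \ref{app}.

\subsection*{Conventions}

We put $R=k[[t]]$ and $R_n=R/(t^n)$ for $n\ge1$. Open sets are Zariski open, and unadorned
tensor products are over $k$. A \emph{formal coordinate} at a non-singular point of a curve
is a uniformizer of the completed local ring. A \emph{formal deformation} of a curve $W$
is a sequence of flat $R_n$-schemes $W_n$, with identifications $W_1=W$ and
$W_{n+1}\otimes_{R_{n+1}}R_n=W_n$.

\section{Review of smoothings of nodal curves}\label{sec:review}

We state the standard results we need in \S\ref{subsec:facts}, and construct explicit
smoothings in \S\ref{subsec:plumbing}.

\subsection*{Notation for this section}
\begin{center}
\begin{tabular}{rl}
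$\sC^\circ$ & Complement of the nodes in $\sC$.\\
$(z,w,d)$ & Plumbing data at a node (\S\ref{subsec:plumbing}).\\
$J_n\subset B_n\subset L_n$ & Modules of pairs of Laurent series (\S\ref{subsec:plumbing}).
\end{tabular}
\end{center}

\subsection{Basic facts}\label{subsec:facts}

\begin{enumerate}[(F1)]
\item \emph{Approximation.} On a non-singular curve, possibly disconnected, there is a
rational function whose Laurent expansions at finitely many given points are prescribed to
any given finite order. This is the Chinese remainder theorem.

\item \emph{Thickenings.} Let $Y$ be a scheme and $\mathcal A\to\clO_Y$ a surjection of
sheaves of rings whose kernel has square zero and is a quasi-coherent $\clO_Y$-module. Then
$(Y,\mathcal A)$ is a scheme \cite[Tag 05YV]{Stacks}. A noetherian scheme with affine
reduction is affine \cite[Exercise III.3.1]{Har77}.

\item \emph{Nodes.} If $p$ is a node of $W$ and $\{W_n\}$ is a formal deformation, then
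$\varprojlim\clO_{W_n,p}^\wedge\simeq R[[z,w]]/(zw-a)$ for some $a\in tR$, the
\emph{smoothing parameter}. The node is deformed non-trivially exactly when $a\ne0$
\cite[Theorem 14.1]{Har10}.

\item \emph{Algebraization.} A formal deformation of $\sC$ with all smoothing parameters
nonzero consists of the reductions of a smoothing $\sX$. Indeed, an ample line bundle
extends to all orders since $H^2(\sC,\clO_\sC)=0$, so Grothendieck's theorem
\cite[Th\'eor\`eme 5.4.5]{EGA} provides a flat projective $\sX$. At a node, the non-smooth
locus of $\sX/R$ has ideal $(z,w)$, which contains a power of $t$. By properness, this
locus misses the generic fibre.
\end{enumerate}

\subsection{Plumbing}\label{subsec:plumbing}

\emph{Plumbing data} at a node $p\in\sC$ consist of formal coordinates $z,w$ on the two
branches and an integer $d\ge1$. Set
\[
B_n=R_n[[z,w]]/(zw-t^d),\qquad L_n=R_n((z))\times R_n((w)).
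\]
Each element of $B_n$ is uniquely of the form $c+\sum_{j\ge1}(a_jz^j+b_jw^j)$ with
$c,a_j,b_j\in R_n$. Hence $B_n$ is a free $R_n$-module, and the ring map
\[
B_n\to L_n,\qquad \phi\mapsto\big(\phi(z,t^d/z),\ \phi(t^d/w,w)\big),
\]
which is defined because $t$ is nilpotent, is injective. We identify $B_n$ with its image.
Since $t^{dn}=0$ in $R_n$, we have
\begin{equation}\label{eqn:J}
J_n:=z^nR_n[[z]]\times w^nR_n[[w]]\ \subset\ B_n .
\end{equation}

\begin{Proposition}[Plumbing]\label{prop:plumbing}
Choose plumbing data at every node of $\sC$. There is a smoothing $\sX$ of $\sC$ such that,
for each open $V\subset\sC$, the ring $\clO_n(V)$ consists of those elements of
$\clO_\sC(V\cap\sC^\circ)\otimes R_n$ whose pair of Laurent expansions at each node of $V$
lies in the corresponding $B_n$.
\end{Proposition}

\begin{proof}
Take this description as the definition of a sheaf of $R_n$-algebras $\clO_n$. Then
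$\clO_1=\clO_\sC$, and $\clO_n=\clO_\sC\otimes R_n$ on $\sC^\circ$. Let $p$ be a node and
$Q$ the total ring of fractions of $\clO_{\sC,p}$. The sequence
\[
0\to\clO_{n,p}\to(Q\otimes R_n)\oplus B_n\xrightarrow{\ \text{difference}\ }L_n\to0
\]
is left exact by definition, and right exact by (F1) and \eqref{eqn:J}. Its last two terms
are free $R_n$-modules whose formation commutes with $R_{n+1}\to R_n$. The sequence
therefore splits, $\clO_n$ is flat over $R_n$, and $\clO_{n+1}/(t^n)=\clO_n$.

By flatness, the kernel of $\clO_{n+1}\to\clO_n$ is isomorphic to $\clO_\sC$. By (F2) and
induction, the ringed spaces $(\sC,\clO_n)$ are schemes, so they form a formal deformation.
The map $\clO_{n,p}^\wedge\to B_n$ is an isomorphism modulo $t$ and has flat target, so it
is an isomorphism. Thus the smoothing parameter at $p$ is $t^d$, and (F4) applies.
\end{proof}

\section{Lifting criterion for eventual smoothability}\label{sec:criterion}

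We prove Theorem \ref{thm:A} in \S\ref{subsec:criterion}, and check in
\S\ref{subsec:genus0} that its hypothesis is automatic at ghosts of genus $0$. In this
section, $\sX$ is any smoothing of $\sC$, and $X\subset\bP^r$ is a fixed embedding.

\subsection*{Notation for this section}
\begin{center}
\begin{tabular}{rl}
$D$, $U$ & Hyperplane section of $\sC$, and its complement (\S\ref{subsubsec:setup}).\\
$\sD$, $\sU$ & Extension of $D$ to $\sX$, and its complement (\S\ref{subsubsec:setup}).\\
$M_e$, $M$ & The $R$-modules $H^1(\sX,\clO_\sX(e\sD))$ and $H^1(\sU,\clO_\sU)$.
\end{tabular}
\end{center}

\subsection{The criterion}\label{subsec:criterion}

\begin{Theorem}[Lifting criterion]\label{thm:criterion}
Suppose that $f$ is liftable in $\sX$ at every ghost. For all sufficiently large $e$, the
composition of $f$ with the degree $e$ Veronese embedding $\bP^r\hookrightarrow\bP^N$
extends to a morphism $\sX\to\bP^N$. In particular, $f$ is eventually smoothable.
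\end{Theorem}

The proof has four short parts.

\subsubsection{Set up}\label{subsubsec:setup}

Choose homogeneous coordinates $x_0,\dots,x_r$ such that the hyperplane $\{x_0=0\}$
contains the image of no node and of no irreducible component of $\sC$. Its pullback is a
divisor $D=\sum m_jy_j$, supported at non-singular points outside $G$. Put
$U=\sC\setminus D$. By Hensel's lemma, each $y_j$ lies on a section $\sigma_j$ of
$\sX\to\Spec R$. The Cartier divisor $\sD=\sum m_j\sigma_j$ is finite over $R$ and
restricts to $D$. Put $\sU=\sX\setminus\sD$.

The curve $\sE\cap U$ is finite over $\bA^r$. Hence it is affine, and so are its open
subsets. By (F2), a coherent $\clO_n$-module $\clK$ on an open set $V\subset U$ has affine
scheme-theoretic support as soon as it vanishes off $\sE$. Therefore
\begin{equation}\label{eqn:vanishing}
\clK|_{V\setminus\sE}=0\quad\Longrightarrow\quad H^1(V,\clK)=0 .
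\end{equation}

\subsubsection{Lifting to finite order}

\begin{Lemma}\label{lem:finite}
Let $h\in\clO_\sC(U)$ be the pullback of a polynomial in $x_1/x_0,\dots,x_r/x_0$. Then $h$
lifts to $\clO_n(U)$ for every $n$.
\end{Lemma}

\begin{proof}
Let $\clI\subset\clO_n$ be the ideal of the reduced curve $G$, and let $\clK=t\,\clI^n$.
Off $\sE$ we have $\clI=(t)$, so $\clK=0$. Off $G$ we have $\clK=(t)$, so
$\clO_n/\clK=\clO_\sC$.

For each ghost $C$, choose a lift of $h$ to $\clO_n(V_C)$, where $V_C\subset U$ is a
neighborhood of $C$ meeting no other ghost. The sets $V_C$ and $U\setminus G$ cover $U$, and
their pairwise intersections avoid $G$. So these lifts and $h|_{U\setminus G}$ glue to a
section of $\clO_n/\clK$ over $U$. By \eqref{eqn:vanishing}, this section comes from an
element of $\clO_n(U)$, which reduces to $h$ because $\clK\subset(t)$.
\end{proof}

\subsubsection{Finiteness}

\begin{Lemma}\label{lem:stabilize}
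For all sufficiently large $e$, the restriction map
\[
M_e:=H^1(\sX,\clO_\sX(e\sD))\longrightarrow M:=H^1(\sU,\clO_\sU)
\]
is an isomorphism of finitely generated $R$-modules.
\end{Lemma}

\begin{proof}
The inclusion $\sU\subset\sX$ is an affine morphism, and it pushes $\clO_\sU$ forward to
$\bigcup_e\clO_\sX(e\sD)$. Hence $M=\varinjlim M_e$. Each map $M_e\to M_{e+1}$ is
surjective, since $\clO_\sX((e+1)\sD)/\clO_\sX(e\sD)$ is a coherent sheaf on the affine
scheme $\sD$. As $\sX$ is projective, $M_0$ is a noetherian $R$-module, so the kernels of
the surjections $M_0\to M_e$ stabilize.
\end{proof}

\subsubsection{Completing the proof}

Fix $e\ge1$ as in Lemma \ref{lem:stabilize}. Let $\mu$ be a monomial of degree $e$ in
$x_0,\dots,x_r$, and put $h=f^*(\mu/x_0^e)\in H^0(\sC,\clO_\sC(eD))$. By the exact sequence
\[
0\to\clO_\sX(e\sD)\xrightarrow{\ t\ }\clO_\sX(e\sD)\to\clO_\sC(eD)\to0,
\]
the obstruction to lifting $h$ to $H^0(\sX,\clO_\sX(e\sD))$ is a class in $M_e$. Its image
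in $M$ is $\delta_1(h)$, where $\delta_n:\clO_n(U)\to M$ denotes the connecting map of
\[
0\to\clO_\sU\xrightarrow{\ t^n\ }\clO_\sU\to\clO_n|_U\to0 .
\]
Lemma \ref{lem:finite} gives a lift $h_n\in\clO_n(U)$ of $h$, and naturality of connecting
maps gives $\delta_1(h)=t^{n-1}\delta_n(h_n)$. Since $M$ is finitely generated,
$\bigcap_nt^nM=0$. Thus $\delta_1(h)=0$, and since $M_e\simeq M$, the section $h$ lifts.

Choose such a lift for each $\mu$. Under $\clO_\sC(eD)\simeq f^*\clO_{\bP^r}(e)$ these lifts
restrict to the sections $f^*\mu$, so they have no common zero on $\sC$. By properness they
have none on $\sX$, and they define the required morphism $\sX\to\bP^N$. On the generic
fibre, it is a map of positive degree from a smooth, geometrically connected curve. It is
therefore a family of stable maps over $R$ exhibiting $f$ as eventually smoothable.\qed

\subsection{Ghosts of genus $0$}\label{subsec:genus0}

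\begin{Lemma}\label{lem:genus0}
If a ghost $C$ has $H^1(C,\clO_C)=0$, then $f$ is liftable at $C$ in every smoothing.
\end{Lemma}

\begin{proof}
Given $h$, let $V\subset U$ be a neighborhood of $C$ on which $h$ is regular and which meets
no other ghost. The ideal of $C$ in $\clO_V$ vanishes off $\sE$, so its $H^1$ is zero by
\eqref{eqn:vanishing}. Hence $H^1(V,\clO_V)=0$. The kernel of $\clO_{n+1}\to\clO_n$ is
isomorphic to $\clO_\sC$, so every map $\clO_{n+1}(V)\to\clO_n(V)$ is surjective.
\end{proof}

\section{Stable maps with model ghosts}\label{sec:model}

In \S\ref{subsec:model} we recall the definition of model ghosts and read off what it says
about Taylor expansions. In \S\ref{subsec:proof} we prove Theorem \ref{thm:B}.

\subsection*{Notation for this section}
\begin{center}
\begin{tabular}{rl}
$p_i$, $d_i$ & Points of a non-singular curve $C$ and their weights, $1\le i\le\ell$.\\
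$z_i$, $w_i$ & Coordinates at $p_i$ on $C$ and on the branch attached there.\\
$A_m$ & Functions on $C$ with poles bounded by $\sum\lfloor m/d_i\rfloor p_i$.\\
$A$, $\fA$ & The rings $\bigoplus_m t^mA_m$ and $A/tA$.\\
$F^{(i)}$ & Result of substituting $z_i=t^{d_i}/w_i$ in $F\in A$; see \eqref{eqn:subst}.
\end{tabular}
\end{center}

\subsection{The model ghost condition}\label{subsec:model}

Let $C$ be a non-singular projective curve with distinct points $p_1,\dots,p_\ell$, local
coordinates $z_i$ at $p_i$, and integers $d_i\ge1$. Put
\[
A_m=H^0\Big(C,\clO_C\big(\textstyle\sum_i\lfloor m/d_i\rfloor\,p_i\big)\Big),\qquad
A=\displaystyle\bigoplus_{m\ge0}t^mA_m,\qquad
\fA=A/tA=\bigoplus_{m\ge0}A_m/A_{m-1},
\]
where $A_{-1}=0$. Expand $F\in A$ at $p_i$ as $F=\sum_{m,j}c_{m,j}\,t^mz_i^j$. Only
finitely many $m$ occur, and the bound on the poles says precisely that
\begin{equation}\label{eqn:poles}
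c_{m,j}\ne0\quad\Longrightarrow\quad m+d_ij\ge0 .
\end{equation}
So the substitution $z_i=t^{d_i}/w_i$ produces no negative power of $t$:
\begin{equation}\label{eqn:subst}
F^{(i)}:=\sum_{m,j}c_{m,j}\,t^{m+d_ij}\,w_i^{-j}\ \in\ k[w_i^{\pm1}][[t]].
\end{equation}
For $F\in t^mA_m$, the value $F^{(i)}|_{t=0}$ is $c_{m,-m/d_i}\,w_i^{m/d_i}$ if $d_i\mid m$,
and is $0$ otherwise.

Let $C^+$ be the nodal curve obtained by attaching the origin of a line $\Spec k[w_i]$ to
each $p_i\in C$. The \emph{model pinching} $C^+\to\Spec\fA$ sends $C$ to the vertex, and is
given on the $i$-th line by $F\mapsto F^{(i)}|_{t=0}$. This is \cite[Definition 4.20]{RS1}
written in coordinates: the line there is $T^\vee_{C,p_i}$, and $w_i$ is the linear
coordinate dual to $dz_i$.

A \emph{pinching} of $\sC$ at $G$ is a surjection $\nu:\sC\to\sS$ onto a proper reduced
curve which contracts the ghosts to distinct points and maps $\sC\setminus G$
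isomorphically onto the complement of these points. One also asks that
$\nu_*\clO_\sC/\clO_\sS$ have length $\dim H^1(C,\clO_C)$ at the image of each ghost $C$
\cite[Definition 3.9]{RS1}; we will not use this.

\begin{Definition}[Model ghosts {\cite[Definition 4.24]{RS1}}]\label{def:model}
The map $f$ \emph{has model ghosts} if it factors through a pinching $\nu:\sC\to\sS$ at $G$
such that, for each ghost $C$, the points $p_1,\dots,p_\ell$ of $C\cap\sE$ lie on distinct
components of $\sE$ and one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item $H^1(C,\clO_C)=0$.
\item $C$ is non-singular of positive genus, and for some $d_1,\dots,d_\ell\ge1$ with
greatest common divisor $1$, there are an affine neighborhood $S$ of $s=\nu(C)$ and a
cartesian square
\[
\begin{tikzcd}
\nu^{-1}(S)\arrow[r,"\tilde\varphi"]\arrow[d,"\nu"'] & C^+\arrow[d,"\text{model pinching}"]\\
S\arrow[r,"\varphi"] & \Spec\fA
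\end{tikzcd}
\]
in which $\varphi$ is \'etale, $s$ is the only point over the vertex, and $\tilde\varphi$ is
the identity on $C$.
\end{enumerate}
\end{Definition}

We need only the following consequence of (b); compare \cite[Remark 4.27]{RS1}.

\begin{Definition}[Taylor condition]\label{def:taylor}
A non-singular ghost $C$, with $C\cap\sE=\{p_1,\dots,p_\ell\}$, satisfies the \emph{Taylor
condition} if there are integers $d_i\ge1$ and formal coordinates $w_i$ on $\sE$ at $p_i$
with the following property. For every $h\in f^*\clO_{X,f(C)}$ and $n\ge1$, some $F\in A$
satisfies
\begin{equation}\label{eqn:taylor}
h|_\sE\equiv F^{(i)}|_{t=0}\pmod{w_i^n}\qquad\text{for }1\le i\le\ell .
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:taylor}
A ghost as in Definition \ref{def:model}(b) satisfies the Taylor condition.
\end{Lemma}

\begin{proof}
Since $\tilde\varphi$ is \'etale and is the identity on $C$, it pulls $w_i$ back to a
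coordinate on $\sE$ at $p_i$. Since $f$ factors through $\nu$, we can write $h=\nu^*h'$ with
$h'\in\clO_{\sS,s}$. Since $\varphi$ is \'etale, the map
$A\to\fA\to\clO_{\sS,s}/\fm_s^n$ is surjective. Choose $F\in A$ mapping to the class of
$h'$, and pull back to $\clO_{\sE,p_i}/(w_i^n)$. Commutativity of the square gives
\eqref{eqn:taylor}.
\end{proof}

\subsection{Eventual smoothability}\label{subsec:proof}

\begin{Theorem}\label{thm:model}
Suppose that each ghost of $f$ either has arithmetic genus $0$, or is non-singular and
satisfies the Taylor condition. Then $f$ is eventually smoothable. By Lemma
\ref{lem:taylor}, this applies to every stable map with model ghosts.
\end{Theorem}

\begin{proof}
At the nodes $p_i$ on each ghost of positive genus, take the plumbing data $(z_i,w_i,d_i)$
of the Taylor condition. At all other nodes, take any plumbing data. Let $\sX$ be the
smoothing given by Proposition \ref{prop:plumbing}. By Theorem \ref{thm:criterion} and Lemma
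\ref{lem:genus0}, it is enough to show that $f$ is liftable at each ghost $C$ of positive
genus.

Given $h$ and $n$, choose $F\in A$ satisfying \eqref{eqn:taylor}, and expand it at $p_i$ as
above. By \eqref{eqn:poles}, the series
\[
\sum_{m,\ j\ge0}c_{m,j}\,t^mz_i^j\ +\sum_{m,\ j<0}c_{m,j}\,t^{m+d_ij}w_i^{-j}
\]
is an element of the ring $B_n$ at $p_i$. Its image in $L_n$ is the pair $(F,F^{(i)})$.

Apply (F1), on the normalization of $\sE$, to the coefficients of $t,\dots,t^{n-1}$ in the
series $F^{(i)}$. Together with \eqref{eqn:taylor}, this gives rational functions
$g_1,\dots,g_{n-1}$ on $\sE$ such that
\[
H:=h|_\sE+tg_1+\dots+t^{n-1}g_{n-1}\ \equiv\ F^{(i)}\pmod{w_i^nR_n[[w_i]]}
\]
in $R_n((w_i))$, for every $i$. Thus $(F,H)$ differs from $(F,F^{(i)})$ by an element of
$J_n$, and by \eqref{eqn:J} it lies in $B_n$ at each $p_i$.

Let $V$ be a neighborhood of $C$ on which $h$ is regular, and such that $V\setminus C$ lies
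in $\sE$ and contains no node of $\sC$ and no pole of $g_1,\dots,g_{n-1}$. By Proposition
\ref{prop:plumbing}, the function equal to $F$ on $C\setminus\{p_1,\dots,p_\ell\}$ and to
$H$ on $V\setminus C$ belongs to $\clO_n(V)$. Its reduction modulo $t$ equals $h$ on
$V\cap\sE$. It also equals $h$ on $C$, since both functions are constant there and agree at
$p_1$. This is the required lift.
\end{proof}

\begin{remark}[Several attaching points on one component]
Theorem \ref{thm:model} allows several $p_i$ to lie on the same component of $\sE$.
Moreover, Lemma \ref{lem:taylor} involves only completed local rings, so it remains true if
$S$ is merely an \'etale neighborhood of $s$. This establishes the generalization of Theorem
\ref{thm:B} anticipated in \cite[Remark 4.30]{RS1}.
\end{remark}

\appendix

\section{Locally formally smoothable maps}\label{app}

Here we prove Corollary \ref{cor:C}. If $f$ is \emph{locally formally smoothable} in the
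sense of \cite[Definitions 3.18 and 3.21]{RS1}, then it factors through a pinching
$\nu:\sC\to\sS$ at $G$, and each ghost $C$ comes with the following data.
\begin{enumerate}[(i)]
\item An affine neighborhood $S$ of $s=\nu(C)$ with $S\setminus\{s\}$ non-singular. We put
$W=\nu^{-1}(S)$.
\item A morphism of curves $\nu':W'\to S'$ with $W'$ nodal, and \'etale morphisms $W\to W'$
and $S\to S'$ forming a commutative square with $\nu$ and $\nu'$.
\item Formal deformations $\{W'_n\}$ and $\{S'_n\}$, the first of which deforms every node
non-trivially, and compatible $R_n$-morphisms $W'_n\to S'_n$ extending $\nu'$.
\end{enumerate}
The definition imposes further conditions, which we do not need. After shrinking $S$, we may
assume that $W$ meets no other ghost.

\begin{proof}[Proof of Corollary \ref{cor:C}]
\'Etale morphisms extend uniquely over nilpotent thickenings of their targets
\cite[Tag 039R]{Stacks}. So we obtain formal deformations $\{W_n\}$ of $W$ and $\{S_n\}$ of
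$S$, \'etale over $\{W'_n\}$ and $\{S'_n\}$. The smoothing parameters of $\{W_n\}$ are
nonzero, because \'etale maps preserve completed local rings. As $S_n\to S_n'$ is \'etale,
the composition $W_n\to W'_n\to S'_n$ lifts to a morphism $\nu_n:W_n\to S_n$ extending
$\nu$. Any $h\in f^*\clO_{X,f(C)}$ comes from $\clO_{S,s}$. Lifting it to $\clO_{S_n,s}$ and
pulling back by $\nu_n$ gives a lift of $h$ on a neighborhood of $C$ in $W_n$.

By Theorem \ref{thm:criterion}, it remains to find one smoothing of $\sC$ inducing all the
$\{W_n\}$. For each node outside $G$, add to our collection an affine neighborhood $W$ which
avoids $G$ and the other nodes, with the formal deformation induced by any plumbing. Let
$T\subset\sC$ be the complement of $G$ and the nodes. Each $W\cap T$ is non-singular and
affine, so the infinitesimal lifting property trivializes its deformation, compatibly in $n$
\cite[Corollary 4.8]{Har10}. Use these trivializations to glue each $W_n$ to
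$T\times\Spec R_n$. Distinct sets $W$ meet only inside $T$, where we identify them through
the trivializations, so the cocycle condition holds. The result is a formal deformation of
$\sC$ with nonzero smoothing parameters, and (F4) gives the desired smoothing.
\end{proof}

\end{document}
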